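\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{thm}[master]{Theorem}
\newtheorem{fact}[master]{Fact}
\newtheorem{lem}[master]{Lemma}
\newtheorem{prop}[master]{Proposition}
\newtheorem{claim}[master]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[master]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[master]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ur}{\mathbb{U}}
\newcommand{\Hol}{\mathbb{H}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\begin{document}
\title[Universal structures on the Holmes space]{Universal structures on the Urysohn and Holmes spaces: optimal liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}
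\begin{abstract}
Doucha enriched the Urysohn space by universal closed subsets and a universal retraction, and asked whether they lift to universal subspaces and a universal projection on its Lipschitz-free space, the Holmes space. We answer both questions. They do lift, with distortion $m+1$ for $m$ subspaces and $2$ for a projection, and these constants cannot be lowered in any Lipschitz-free space. For a nonzero finite dimensional subspace every distortion above $1$ is possible, but in general $1$ is not.

Moreover, the linearized retraction is an isometrically universal operator. We also show that the linearization of one $L$-Lipschitz self-map of the Urysohn space can contain every contraction on a separable Banach space if and only if $L>1$.
\end{abstract}
\maketitle

\section*{Introduction}
The Urysohn space $\Ur$ contains an isometric copy of every separable metric space. Its Lipschitz-free space $\Hol=\F(\Ur)$ is called the Holmes space. By the lifting theorem of Godefroy and Kalton \cite{GoKa}, it contains a linearly isometric copy of every separable Banach space. Thus the universality of $\Ur$ passes to the linear category without any loss.

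In \cite{Do}, Doucha showed that $\Ur$ remains universal when it is equipped with finitely many closed relations, with a $1$-Lipschitz retraction, or with a closed subset of its product with a compact space. His main theorem on $\Ur$ has one further item, on Lipschitz maps into a fixed space, and only that item comes with a lifting to $\Hol$. (It requires a hypothesis on the target space; see Section \ref{final}.) The paper ends with two questions. Does the universal closed subset span a universal subspace of $\Hol$? Is the linearization of the universal retraction a universal projection?

The purpose of this paper is to carry Doucha's theorem over to $\Hol$ with the best possible constants. In the isometric sense both questions have negative answers. In the isomorphic sense both have positive answers, and the loss can be computed exactly.

Let us mention the closest earlier work. Ch\'avez-Dom\'inguez \cite[Section 6]{CD} studied the lifting property for pairs $Y\subseteq X$ and found separable pairs that fail it. That result is about right inverses of the barycenter map $\F(X)\to X$. It does not exclude other embeddings, or other metric spaces, and we shall see that every separable pair does embed isomorphically. Ferenczi, Kaufmann and Perneck\'a \cite{FKP} studied liftings that commute with a group action and obtained them for compact groups. The universal retraction was investigated further, on the metric side, in \cite{BGP}. A universal operator on the Gurarij space was constructed in \cite{GarKub}. We know of no previous answer to either question.\\

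Here is an outline of the results; the exact formulations are in Sections \ref{sets} and \ref{ops}.
\begin{thm}
The universal structures on $\Ur$ lift to $\Hol$ as follows.
\begin{itemize}
\item The subspaces spanned by $m$ universal closed subsets are universal with distortion $m+1$, and with no smaller distortion.
\item The linearization of the universal retraction is a universal norm one projection with distortion $2$, and with no smaller distortion.
\item Fix the subspace, resp.\ the range of the projection, to be $Y\neq\{0\}$. If $\dim Y=\infty$, the best distortion is $2$. If $\dim Y<\infty$, every distortion greater than $1$ suffices, and $1$ does not.
\end{itemize}
The lower bounds hold in the Lipschitz-free space over any metric space.
\end{thm}
\begin{thm}
The following universal operators on $\Hol$ are induced by Lipschitz maps of $\Ur$.
\begin{itemize}
\item The linearization of the universal retraction is isometrically universal for all contractions between separable Banach spaces.
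\item For each $L>1$ there is an $L$-Lipschitz map $\Ur\to\Ur$ whose linearization has every contraction on a separable Banach space as its restriction to an invariant subspace, isometrically. For $L=1$ this is impossible, even isomorphically.
\end{itemize}
\end{thm}
All the embeddings are built from the averaging construction of \cite{GoKa}. The lower bounds rest on the principle that elements of a free space living at different scales add up as in $\ell_1$. This principle is familiar from Kalton's work \cite{Ka} and from \cite{ANPP}. To obtain sharp constants we prove a version with no loss, using random signs. The finite dimensional case needs a different, rigidity argument.

\section{Preliminaries}
All Banach spaces are real. We write $c_0$ and $c$ for the spaces of null and of convergent sequences, and $B_X$ for the closed unit ball of $X$.

We use free spaces without base points; see \cite{Wea} for the facts in this paragraph. For a metric space $M$, the space $\F(M)$ is the completion of the finitely supported measures $\mu$ on $M$ of total mass zero under the norm
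$$\|\mu\|=\sup\{\pair{f}{\mu}: f:M\to\Rea\text{ is $1$-Lipschitz}\}.$$
Its dual is the space of Lipschitz functions modulo constants. If $f_n\to f$ pointwise with bounded Lipschitz constants, then $\pair{f_n}{\mu}\to\pair{f}{\mu}$ for all $\mu\in\F(M)$. An $L$-Lipschitz map $g:M\to N$ induces, by push-forward, an operator $\hat g:\F(M)\to\F(N)$ of norm at most $L$. Real Lipschitz functions extend from subsets with the same constant (McShane). Hence for $\emptyset\neq D\subseteq M$ the space $\F(D)$ is isometrically a subspace of $\F(M)$, and
\begin{equation}\label{dual}
\dist(\mu,\F(D))=\max\{\pair{f}{\mu}: f\text{ is $1$-Lipschitz and vanishes on }D\}.
\end{equation}
For a Banach space $X$, the barycenter map $\beta:\F(X)\to X$ is the contraction with $\beta(\delta_x-\delta_y)=x-y$. By $X_0\vee\dots\vee X_m$ we mean the union of the summands in $X_0\oplus_1\dots\oplus_1X_m$. Its free space is $\F(X_0)\oplus_1\dots\oplus_1\F(X_m)$.

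From \cite{Do} we need the following two universality statements. We fix $C_1,\dots,C_m$ and $R$ as in them, and write $C=C_1$ when $m=1$.
\begin{thm}[{Doucha \cite[Theorems 2.1 and 2.8]{Do}}]\label{doucha}\leavevmode
\begin{enumerate}
\item There are closed sets $C_1,\dots,C_m\subseteq\Ur$ such that for every Polish metric space $M$ with nonempty closed subsets $D_1,\dots,D_m$ there is an isometric embedding $\iota:M\to\Ur$ with $d(\iota u,C_i)=d(u,D_i)$ for all $u$ and $i$.
\item There is a $1$-Lipschitz retraction $R$ of $\Ur$ onto a set $C_R$ such that for every $1$-Lipschitz retraction $r$ of a Polish metric space $M$ there is an isometric embedding $\iota:M\to\Ur$ with $R\iota=\iota r$ and $d(\iota u,C_R)=d(u,r[M])$ for all $u$.
\end{enumerate}
\end{thm}
These embeddings behave well after linearization.
\begin{fact}\label{transfer}
Let $\iota:M\to N$ be an isometric embedding. Let $D\subseteq M$ and $D'\subseteq N$ be nonempty closed sets with $d(\iota u,D')=d(u,D)$ for all $u\in M$. Then $\hat\iota$ is a linear isometric embedding, and $\dist(\hat\iota\mu,\F(D'))=\dist(\mu,\F(D))$ for all $\mu\in\F(M)$.
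\end{fact}
\begin{proof}
The inequality $\leq$ holds since $\iota[D]\subseteq D'$. If $f$ is $1$-Lipschitz on $M$ and vanishes on $D$, then $|f(u)|\leq d(\iota u,D')$. So the function equal to $f\circ\iota^{-1}$ on $\iota[M]$ and to $0$ on $D'$ is well defined and $1$-Lipschitz. Extend it to $N$ and apply \eqref{dual}.
\end{proof}
\begin{defin}
Let $X$ and $V$ be Banach spaces with closed subspaces $Y_1,\dots,Y_m$ and $W_1,\dots,W_m$. A \emph{$K$-embedding} of $(X,Y_1,\dots,Y_m)$ into $(V,W_1,\dots,W_m)$ is a linear map $T:X\to V$ such that for all $x$ and $i$
$$\|x\|\leq\|Tx\|\leq K\|x\|,\qquad \dist(x,Y_i)\leq\dist(Tx,W_i)\leq K\,\dist(x,Y_i).$$
We call $K$ the \emph{distortion}.
\end{defin}
Universality of a subspace in the sense of \cite{Do} corresponds to $K=1$. The $\eps$-morphisms considered there correspond, after rescaling, to $K=(1+\eps)/(1-\eps)$.

Finally, we recall the construction from \cite[Theorem 3.1]{GoKa}; a Gaussian variant appears in \cite{CK}. We need to know how it interacts with operators, so we include a proof. A \emph{cube} in a Banach space $X$ is a random vector $\xi=\sum_n u_na_n$, where $(a_n)$ is a finite or countable family in $X$ with $\sum_n\|a_n\|<\infty$, and the $u_n$ are independent and uniform on $[0,1]$. The closed linear span of the $a_n$ is denoted by $[\xi]$. Every separable $X$ has a cube with $[\xi]=X$.
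\begin{lem}[Godefroy, Kalton]\label{cube}
For every $x\in[\xi]$ the limit
$$G_\xi x=\lim_{t\to0}\tfrac1t\,\Ex(\delta_{\xi+tx}-\delta_\xi)$$
exists in $\F(X)$. The map $G_\xi$ is a linear isometry of $[\xi]$ into $\F([\xi])$, it depends only on the distribution of $\xi$, and $\beta G_\xi x=x$. Moreover,
\begin{equation}\label{faces}
G_\xi a_n=\Ex(\delta_{\xi_n+a_n}-\delta_{\xi_n}),\qquad\text{where }\xi_n=\xi-u_na_n,
\end{equation}
and for every bounded operator $S:X\to X'$ we have
\begin{equation}\label{natural}
\hat S\,G_\xi x=G_{S\xi}\,Sx\qquad(x\in[\xi]).
\end{equation}
\end{lem}
\begin{proof}
Put $\Delta(x)=\Ex(\delta_{\xi+x}-\delta_\xi)$, a Bochner integral. The map $\Delta$ is $1$-Lipschitz, $\Delta(0)=0$ and $\beta\Delta(x)=x$. Let $\tau_x$ be the isometry of $\F(X)$ induced by the translation by $x$. Then $\Delta(x+y)=\Delta(x)+\tau_x\Delta(y)$, and $\tau_x\mu\to\mu$ as $x\to0$ for every $\mu$. It follows that the vectors $x$ for which $\lim_{t\to0}\Delta(tx)/t$ exists form a closed linear subspace. On it the limit is a linear contraction and a right inverse of $\beta$, hence an isometry. Integrating first in $u_n$ we get
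$$\Delta(ta_n)=\int_0^t\Ex\big(\delta_{\xi_n+(1+s)a_n}-\delta_{\xi_n+sa_n}\big)\,ds.$$
So each $a_n$ lies in that subspace and \eqref{faces} holds. To get \eqref{natural}, apply $\hat S$ to the defining limit.
\end{proof}

\section{Closed subsets}\label{sets}
We begin with the first of Doucha's questions. It costs nothing to allow weights on the distances, and doing so shows exactly how the two requirements compete.
\begin{thm}\label{thm1}
Let $w_1,\dots,w_m>0$.
\begin{enumerate}
\item For every separable Banach space $X$ with closed subspaces $Y_1,\dots,Y_m$ there is a linear map $T:X\to\Hol$ such that for all $x$ and $i$
$$\|x\|\leq\|Tx\|\leq\Big(1+\sum_jw_j\Big)\|x\|,\qquad\dist(Tx,\F(C_i))=w_i\,\dist(x,Y_i).$$
\item Let $X$ be the $\ell_\infty$-sum of $m+1$ copies of $c_0$, and let $Y_i$ be the sum of the first $i$ copies. Let $D_1,\dots,D_m$ be nonempty subsets of a metric space $M$. Suppose that a bounded operator $T:X\to\F(M)$ satisfies, for all $x$ and $i$,
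$$\|Tx\|\geq\|x\|,\quad T[Y_i]\subseteq\F(D_i),\quad\dist(Tx,\F(D_i))\geq w_i\,\dist(x,Y_i).$$
Then $\|T\|\geq1+\sum_jw_j$.
\end{enumerate}
\end{thm}
\begin{remark}
Take all $w_i=1$. Then every separable $(X,Y_1,\dots,Y_m)$ has a $K$-embedding into $(\Hol,\F(C_1),\dots,\F(C_m))$ if and only if $K\geq m+1$. For $K=m+1$ the distances to the subspaces can be preserved exactly.

By Theorem \ref{doucha}, the nonlinear map $x\mapsto\delta_{\iota x}-\delta_{\iota0}$ preserves both the metric and the distances to the subspaces. So the theorem of \cite{GoKa}, that an isometric embedding of a separable Banach space into a Banach space can be replaced by a linear one, fails for pairs.
\end{remark}
\begin{proof}
For (1), put $X_0=X$ and $X_i=X/Y_i$, with quotient maps $q_i$. Let $M=X_0\vee\dots\vee X_m$ and $D_i=\bigcup_{j\neq i}X_j$. By Lemma \ref{cube} there are linear isometries $G_i:X_i\to\F(X_i)$. Define
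$$T_0x=(G_0x,\,w_1G_1q_1x,\,\dots,\,w_mG_mq_mx)\in\F(M).$$
Then $\|T_0x\|=\|x\|+\sum_iw_i\|q_ix\|$ and $\dist(T_0x,\F(D_i))=w_i\|q_ix\|$. Take $\iota$ from Theorem \ref{doucha}(1). By Fact \ref{transfer}, $T=\hat\iota T_0$ is as required.

For (2) we use a measure of noncompactness. For a bounded operator $T:V\to\F(M)$ let
$$\chi(T)=\inf_E\ \sup_{x\in B_V}\dist(Tx,\F(E)),$$
where $E$ runs over the nonempty finite subsets of $M$. Clearly $\chi(T)\leq\|T\|$.
\begin{lem}\label{chi}\leavevmode
\begin{enumerate}
\item[(a)] If $\dim V=\infty$ and $T:V\to\F(M)$ is bounded with $\|Tx\|\geq\|x\|$ for all $x$, then $\chi(T)\geq1$.
\item[(b)] Let $T:V\oplus_\infty c_0\to\F(M)$ be bounded, $\emptyset\neq D\subseteq M$ and $w>0$. If $T[V]\subseteq\F(D)$ and $\dist(Tz,\F(D))\geq w\|z\|$ for all $z\in c_0$, then $\chi(T)\geq\chi(T|_V)+w$.
\end{enumerate}
\end{lem}
Statement (2) follows at once. Put $Y_{m+1}=X$. By (a), $\chi(T|_{Y_1})\geq1$. Since $Y_{i+1}=Y_i\oplus_\infty c_0$, part (b) gives $\chi(T|_{Y_{i+1}})\geq\chi(T|_{Y_i})+w_i$. Hence $\|T\|\geq\chi(T)\geq1+\sum_iw_i$.

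It remains to prove Lemma \ref{chi}. For (a) we use the lemma of Krein, Krasnosel'skii and Milman \cite[Lemma IV.2.3]{Kato}: if $V_0,V_1$ are subspaces of a Banach space, $V_0$ is finite dimensional and $\dim V_1>\dim V_0$, then some $v\in V_1$ has $\|v\|=\dist(v,V_0)=1$. Apply it to $V_0=\F(E)$ and $V_1=T[V]$, and note that $v=Tx$ with $\|x\|\leq1$.

Part (b) will be derived from two claims. The first says that a copy of $c_0$ has vectors that are almost normed by very small functions. The second says that such a function can be combined with another one at almost no cost.
\begin{claim}\label{flat}
Let $\emptyset\neq D\subseteq M$ and $w>0$. Let $S:c_0\to\F(M)$ be a bounded operator with $\dist(Sz,\F(D))\geq w\|z\|$ for all $z$. For every finite $E\subseteq M$ and every $\eps\in(0,1)$ there are $z\in B_{c_0}$ and a $1$-Lipschitz $g:M\to\Rea$ such that
$$|g|\leq\eps\,d(\cdot,D\cup E)\qquad\text{and}\qquad\pair{g}{Sz}>w-\eps.$$
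\end{claim}
\begin{claim}\label{glue}
Let $A,B\subseteq M$ be nonempty and let $g,h:M\to\Rea$ be $1$-Lipschitz. If $|g|\leq\eps\,d(\cdot,B)$ and $h$ vanishes on $A$, then some $(1+\eps)$-Lipschitz function on $M$ agrees with $g$ on $A$ and with $h$ on $B$.
\end{claim}
Assume the claims. Fix a nonempty finite $E\subseteq M$ and $\eps\in(0,1)$, and take $z$ and $g$ from Claim \ref{flat} for $S=T|_{c_0}$. Choose a finite set $A\supseteq E$ and $\nu\in\F(A)$ with $\|Tz-\nu\|<\eps$. By the definition of $\chi$ and by \eqref{dual}, there are $x\in B_V$ and a $1$-Lipschitz $h$ vanishing on $A$ with $\pair{h}{Tx}>\chi(T|_V)-\eps$.

Claim \ref{glue} gives a $(1+\eps)$-Lipschitz function $k$ equal to $g$ on $A$ and to $h$ on $D$. It vanishes on $E$ because $g$ does. Since $Tx\in\F(D)$ and $\nu\in\F(A)$,
$$(1+\eps)\,\dist(Tx+\nu,\F(E))\geq\pair{k}{Tx+\nu}=\pair{h}{Tx}+\pair{g}{\nu}>\chi(T|_V)+w-3\eps.$$
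Now $\|x+z\|\leq1$, and $T(x+z)$ is within $\eps$ of $Tx+\nu$. Letting $\eps\to0$ and taking the infimum over $E$ gives (b).\\

Let us prove Claim \ref{flat}. The Hahn--Banach theorem in $\F(M)/\F(D)$ gives $1$-Lipschitz functions $f_n$ vanishing on $D$ such that $\pair{f_n}{Sz}=w\,z(n)$ for all $z\in c_0$. Split $\Nat$ into blocks $I_1,I_2,\dots$ of size $|E|+1$. By linear dependence on $E$, there are scalars $\alpha_n$ with $\sum_{n\in I_j}|\alpha_n|=1$ such that each $\varphi_j=\sum_{n\in I_j}\alpha_nf_n$ vanishes on $E$. Put $z_j=\sum_{n\in I_j}\mathrm{sign}(\alpha_n)e_n$ and $\rho=d(\cdot,D\cup E)$. Then $\varphi_j$ is $1$-Lipschitz and $|\varphi_j|\leq\rho$. Also $\pair{\varphi_j}{Sz_l}$ equals $w$ if $j=l$ and $0$ otherwise.

Let $s=(s_1,\dots,s_N)$ be independent uniform random signs, and set
$$z_s=\sum_{j\leq N}s_jz_j,\qquad\varphi_s=\frac1N\sum_{j\leq N}s_j\varphi_j,\qquad g_s=\max\{-\eps\rho,\min\{\varphi_s,\eps\rho\}\}.$$
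Then $\|z_s\|\leq1$ and $\pair{\varphi_s}{Sz_s}=w$. The function $g_s$ is $1$-Lipschitz and $|g_s|\leq\eps\rho$. The error $r_s=\varphi_s-g_s$ is $2$-Lipschitz. For each $u\in M$, Hoeffding's inequality gives
$$\mathbb{P}\big(r_s(u)\neq0\big)=\mathbb{P}\big(|\varphi_s(u)|>\eps\rho(u)\big)\leq2e^{-\eps^2N/2}.$$
Hence $\Ex|r_s(u)-r_s(v)|\leq8e^{-\eps^2N/2}\,d(u,v)$ for all $u,v\in M$. So each function $\Ex(s_jr_s)$ has Lipschitz constant at most $8e^{-\eps^2N/2}$, and
$$\Ex\pair{r_s}{Sz_s}=\sum_{j\leq N}\pair{\Ex(s_jr_s)}{Sz_j}\leq8N\|S\|\,e^{-\eps^2N/2}.$$
For large $N$ this is less than $\eps$. Then $\pair{g_s}{Sz_s}>w-\eps$ for some $s$, as required.

For Claim \ref{glue}, note that $g=h=0$ on $A\cap B$. For $a\in A$ and $b\in B$ we have $|g(a)-h(b)|\leq\eps\,d(a,B)+d(b,A)\leq(1+\eps)\,d(a,b)$. So the function defined on $A\cup B$ is $(1+\eps)$-Lipschitz, and we extend it to $M$.
\end{proof}

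One might give up the distances and ask only for $T^{-1}[\F(C)]=Y$. Theorem \ref{thm1}(1) with a small weight achieves this almost isometrically. We show next that even this cannot be done isometrically, already for a hyperplane in $c_0$.
\begin{thm}\label{hyper}
Let $\emptyset\neq D\subseteq M$. Let $T:c_0\oplus_\infty\Rea e\to\F(M)$ be bounded, where $\|e\|=1$. If $\|Tz\|\geq\|z\|$ and $Tz\in\F(D)$ for all $z\in c_0$, then
$$\|T\|\geq1+\dist(Te,\F(D)).$$
In particular, if $T$ is an isometry then $Te\in\F(D)$.
\end{thm}
\begin{proof}
Fix $\eps\in(0,1)$. Choose a nonempty finite $A\subseteq M$ and $\nu\in\F(A)$ with $\|Te-\nu\|<\eps$. Apply Claim \ref{flat} with $w=1$, $E=A$, and a one-point subset of $A$ in the role of $D$. We get $z\in B_{c_0}$ and a $1$-Lipschitz $g$ with $|g|\leq\eps\,d(\cdot,A)$ and $\pair{g}{Tz}>1-\eps$.

Let $h$ be $1$-Lipschitz, zero on $D$, with $\pair{h}{Te}=\dist(Te,\F(D))$. By Claim \ref{glue}, some $(1+\eps)$-Lipschitz function equals $g$ on $D$ and $h$ on $A$. Therefore
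$$(1+\eps)(\|T\|+\eps)\geq(1+\eps)\|Tz+\nu\|\geq\pair{g}{Tz}+\pair{h}{\nu}>1+\dist(Te,\F(D))-2\eps.$$
Let $\eps\to0$.
\end{proof}

We now determine the best distortion for each fixed subspace. It depends only on whether the dimension is finite.
\begin{thm}\label{thm2}
Let $Y\neq\{0\}$ be a separable Banach space.
\begin{enumerate}
\item Suppose $\dim Y=\infty$. Every separable pair $(X,Y)$ has a $2$-embedding into $(\Hol,\F(C))$. The pair $(Y\oplus_\infty c,Y)$ has no $K$-embedding with $K<2$ into any pair $(\F(M),\F(D))$.
\item Suppose $\dim Y<\infty$. Every separable pair $(X,Y)$ has a $K$-embedding into $(\Hol,\F(C))$ for every $K>1$. The pair $(Y\oplus_\infty c,Y)$ has no $1$-embedding into any pair $(\F(M),\F(D))$.
\end{enumerate}
\end{thm}
\begin{proof}
Statement (1) follows from Theorem \ref{thm1}(1), and from Lemma \ref{chi} applied to $Y\oplus_\infty c_0$ with $w=1$. The positive part of (2) follows from Theorem \ref{doucha}(1), Fact \ref{transfer} and the next lemma, since a finite dimensional subspace is complemented.
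\begin{lem}\label{finite}
Let $P$ be a bounded projection of a separable Banach space $X$ onto a finite dimensional subspace $Y$. For every $K>1$ there is a $K$-embedding $T$ of $(X,Y)$ into $(\F(X),\F(Y))$ with $\hat PT=TP$.
\end{lem}
To prove it, write $P=\sum_{i\leq k}b_i^*(\cdot)\,b_i$, where $b_1,\dots,b_k$ is a basis of $Y$. Let $\eta$ be the cube on $b_1,\dots,b_k$. Let $\zeta$ be an independent cube on vectors $a_n$ that span a dense subspace of $\ker P$ and satisfy $\sum_n\|a_n\|\leq\theta$. Then $\xi=\eta+\zeta$ is a cube with $[\xi]=X$ and $P\xi=\eta$. Define
$$T=G_\xi(\mathrm{id}-P)+G_\eta P.$$
Since $\|\xi-\eta\|\leq\theta$, formula \eqref{faces} gives $\|G_\xi b_i-G_\eta b_i\|\leq2\theta$. Thus $\|T\|\leq1+2\theta\sum_i\|b_i^*\|$, which is at most $K$ for small $\theta$. As $T[Y]\subseteq\F(Y)$, both upper estimates follow. The lower estimates hold because $\beta T=\mathrm{id}$ and $\beta[\F(Y)]\subseteq Y$. Finally, \eqref{natural} gives $\hat PT=G_\eta P=TP$. This proves the lemma.\\

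The negative part of (2) uses the following claim. It is a form of the familiar fact that an optimal transport moves mass only along pairs on which every norming function has slope one.
\begin{claim}\label{rigid}
Let $\mu\in B_{\F(M)}$ and let $h_0,\dots,h_N$ be $1$-Lipschitz functions with $\pair{h_i}{\mu}=1$. Let $H=\sum_i\alpha_ih_i$, where $\sum_i\alpha_i=0$. Then $\pair{\varphi\circ H}{\mu}=0$ for every $1$-Lipschitz $\varphi:\Rea\to\Rea$.
\end{claim}
Indeed, put $\alpha=\sum_i|\alpha_i|$. For $u,v\in M$ let $t_i=h_i(u)-h_i(v)\leq d(u,v)$. Then
$$|H(u)-H(v)|=\Big|\sum_i\alpha_i\big(t_i-d(u,v)\big)\Big|\leq\alpha\,d(u,v)-\sum_i|\alpha_i|t_i.$$
So both functions $\sum_i|\alpha_i|h_i\pm\varphi\circ H$ are $\alpha$-Lipschitz. Evaluating them at $\mu$ gives $\alpha\pm\pair{\varphi\circ H}{\mu}\leq\alpha$, and the claim follows.

Now suppose that $T$ is a $1$-embedding of $(Y\oplus_\infty c,Y)$ into $(\F(M),\F(D))$. Fix a unit vector $y\in Y$, and write $(t,z)$ for $ty+z$, where $t\in\Rea$ and $z\in c$. We have $\|T(t,z)\|=\max\{|t|,\|z\|\}$ and $\dist(T(t,z),\F(D))=\|z\|$. By the Hahn--Banach theorem there are $1$-Lipschitz functions $f,g_1,g_2,\dots$, with every $g_k$ vanishing on $D$, such that
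$$\pair{f}{T(t,z)}=t,\qquad\pair{g_k}{T(t,z)}=z(k).$$
Let $\varphi$ be the truncation of $\Rea$ to a bounded interval $[-\lambda,\lambda]$, where $\lambda$ is so large that $\gamma=\pair{\varphi\circ f}{T(1,0)}>0$. Put $H_N=f+g_1+\dots+g_N$. Since $H_N=f$ on $D$ and $T(1,0)\in\F(D)$, we have
\begin{equation}\label{gamma}
\pair{\varphi\circ H_N}{T(1,0)}=\gamma\qquad\text{for every }N.
\end{equation}

Let $N$ be odd. Choose an $N$-periodic $\sigma:\mathbb{Z}\to\{-1,1\}$ whose sum over a period is $-1$. Define $v_1,\dots,v_N\in c$ by $v_j(k)=\sigma(j+\min\{k,N\})$. With $\mathbf1$ denoting the constant sequence,
$$\sum_{k\leq N}v_j(k)=-1\quad\text{for each }j,\qquad\sum_{j\leq N}v_j=-\mathbf1.$$
Apply Claim \ref{rigid} to $\mu=T(1,v_j)$, with $h_0=f$, $\alpha_0=1$, and $h_k=v_j(k)g_k$, $\alpha_k=v_j(k)$ for $1\leq k\leq N$. Here $H=H_N$, so $\pair{\varphi\circ H_N}{T(1,v_j)}=0$. Summing over $j$ and using \eqref{gamma}, we obtain
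$$\Big\langle\frac{\varphi\circ H_N}{N},\,T(0,\mathbf1)\Big\rangle=\gamma\qquad\text{for every odd }N.$$
But the functions $(\varphi\circ H_N)/N$ are $2$-Lipschitz and tend uniformly to $0$, so the left side tends to $0$. This contradicts $\gamma>0$.
\end{proof}

\section{Retractions and operators}\label{ops}
We turn to the second question. The operator $\hat R$ is a norm one projection of $\Hol$ onto $\F(C_R)$.
\begin{thm}\label{thm3}
Let $p$ be a norm one projection of a separable Banach space $X$ onto $Y$.
\begin{enumerate}
\item There is a linear map $T:X\to\Hol$ such that $\hat RT=Tp$ and, for all $x$,
$$\|x\|\leq\|Tx\|\leq2\|x\|,\qquad\dist(Tx,\F(C_R))=\dist(x,Y).$$
\item If $\dim Y<\infty$, then for every $K>1$ there is a $K$-embedding $T$ of $(X,Y)$ into $(\Hol,\F(C_R))$ with $\hat RT=Tp$.
\item Let $X=c_0\oplus_\infty\Rea\oplus_\infty\Rea$ and $p(z,a,b)=(z,a,a)$. Let $r$ be an $L$-Lipschitz retraction of a metric space $M$. If $T:X\to\F(M)$ is bounded, $\hat rT=Tp$ and $\|Tx\|\geq\|x\|$ for all $x$, then $\|T\|\geq1+\frac{2}{1+L}$.
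\end{enumerate}
\end{thm}
\begin{remark}
By (3) with $L=1$, the constant $2$ in (1) is optimal even when nothing is required of the distances to the range. Also, no Lipschitz retraction of any metric space linearizes to an isometrically universal projection. The lower bounds of Theorem \ref{thm2} apply to the coordinate projection of $Y\oplus_\infty c$ onto $Y$. So the dichotomy proved there holds for projections too.
\end{remark}
\begin{proof}
For (1), let $q:X\to X/Y$ be the quotient map and put $W=(X/Y)\oplus_1X$. The operator $\mathrm{id}-p$ vanishes on $Y$ and has norm at most $2$, so
\begin{equation}\label{half}
\tfrac12\|x-px\|\leq\|qx\|.
\end{equation}
Hence $A(qx,x')=\frac12(px-x)+x'$ defines a contraction of $W$ onto $X$. Let $M=X\vee W$, and let $r:M\to X$ be the identity on $X$ and $A$ on $W$. This is a $1$-Lipschitz retraction. On $\F(M)=\F(X)\oplus_1\F(W)$ we have $\hat r(\mu,\nu)=(\mu+\hat A\nu,0)$.

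Take a cube $\eta$ with $[\eta]=W$. Since $A$ is onto, $[A\eta]=X$. Define
$$T_0x=\Big(G_{A\eta}\big(\tfrac12(x+px)\big),\ G_\eta(qx,0)\Big).$$
By \eqref{natural},
$$\hat rT_0x=\Big(G_{A\eta}\big(\tfrac12(x+px)+\tfrac12(px-x)\big),0\Big)=(G_{A\eta}px,0)=T_0px.$$
Further, $\dist(T_0x,\F(X))=\|qx\|$ and $\|T_0x\|=\frac12\|x+px\|+\|qx\|$. The last quantity is at most $2\|x\|$, and it is at least $\|x\|$ by \eqref{half}. Take $\iota$ from Theorem \ref{doucha}(2) and put $T=\hat\iota T_0$. Then $\hat R\hat\iota=\hat\iota\hat r$, and Fact \ref{transfer} finishes the proof of (1).

For (2), apply Lemma \ref{finite} with $P=p$. Then transfer to $\Hol$ in the same way, using the retraction $p$ of $X$.

For (3), let $D=r[M]$ and $e=(0,1,-1)$. For $z\in c_0$ we have $Tz=\hat rTz\in\F(D)$. The operator $\mathrm{id}-\hat r$ vanishes on $\F(D)$ and has norm at most $1+L$. Therefore
$$(1+L)\,\dist(Te,\F(D))\geq\|Te-\hat rTe\|=\|T(e-pe)\|\geq2.$$
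Now apply Theorem \ref{hyper} to the subspace $c_0\oplus_\infty\Rea e$.
\end{proof}

The loss disappears if the domain and the target may be embedded separately. This is the sense in which the operator of \cite{GarKub} is universal.
\begin{thm}\label{thm4}
For every separable Banach space $Z$ there is a linear isometric embedding $j:Z\to\F(C_R)$ with the following property. For every separable Banach space $X$ and every operator $S:X\to Z$ with $\|S\|\leq1$, there is a linear isometric embedding $i:X\to\Hol$ such that $\hat R\,i=jS$.
\end{thm}
\begin{proof}
Let $W=C[0,1]\oplus_\infty Z$ and let $p$ be the coordinate projection of $W$ onto $Z$. Theorem \ref{doucha}(2) gives an isometric embedding $\iota:W\to\Ur$ with $R\iota=\iota p$. Take a cube $\xi$ with $[\xi]=W$. Then $[p\xi]=Z$, and we put $j=\hat\iota G_{p\xi}$.

Given $S$, choose a linear isometric embedding $J:X\to C[0,1]$ and put $ix=\hat\iota G_\xi(Jx,Sx)$. This is an isometry, and by \eqref{natural}
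$$\hat R\,ix=\hat\iota\hat p\,G_\xi(Jx,Sx)=\hat\iota G_{p\xi}Sx=jSx.\qedhere$$
\end{proof}

We can also keep a single embedding and give up the requirement that the map be a retraction. A metric space is \emph{finitely hyperconvex} if finitely many closed balls $B(u_i,r_i)$ have a common point whenever $d(u_i,u_j)\leq r_i+r_j$ for all $i,j$. The space $C(\Omega)$, for compact $\Omega$, is an example: take $\max_i(u_i-r_i)$. We use two known results.
\begin{thm}[Kubi\'s \cite{Kub}]\label{kubis}
A Polish metric space is isometric to a $1$-Lipschitz retract of $\Ur$ if and only if it is finitely hyperconvex.
\end{thm}
\begin{thm}[{Aliaga, No\^us, Petitjean, Proch\'azka \cite[Theorem 2.3]{ANPP}}]\label{tight}
Let $M$ be complete, let $(\mu_n)$ be weakly null in $\F(M)$ and let $\eps>0$. Then there is a nonempty compact $Q\subseteq M$ with $\dist(\mu_n,\F(Q))\leq\eps$ for all $n$.
\end{thm}
\begin{thm}\label{thm5}\leavevmode
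\begin{enumerate}
\item For every $L>1$ there is an $L$-Lipschitz map $f:\Ur\to\Ur$ with the following property. For every operator $A$ on a separable Banach space $X$ with $\|A\|<L$, there is a linear isometric embedding $T:X\to\Hol$ such that $\hat fT=TA$.
\item Let $A$ be the forward shift on $c_0$ and let $f$ be a $1$-Lipschitz self-map of a metric space $M$. Then no isomorphic embedding $T:c_0\to\F(M)$ satisfies $\hat fT=TA$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1) we combine Rota's shift model \cite{Ro} with a cube whose distribution is invariant under a multiple of the shift. Let $W$ be the space of convergent sequences $(x_n)_{n\geq0}$ in $C[0,1]$ with the supremum norm, and let $W_0$ be the subspace of null sequences. Define $B(x_0,x_1,\dots)=(Lx_1,Lx_2,\dots)$. As $W$ is a separable $C(\Omega)$-space, Theorem \ref{kubis} gives an isometric embedding $\iota:W\to\Ur$ and a $1$-Lipschitz map $r:\Ur\to W$ with $r\iota=\mathrm{id}$. Put $f=\iota Br$. It is $L$-Lipschitz and $f\iota=\iota B$.

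Choose vectors $a_k$ that span a dense subspace of $C[0,1]$ and satisfy $\sum_k\|a_k\|<\infty$. Let $a_{n,k}\in W_0$ have $L^{-n}a_k$ in the $n$-th place and zeros elsewhere. Since $L>1$, these vectors define a cube $\xi$, and $[\xi]=W_0$. We have $Ba_{0,k}=0$ and $Ba_{n+1,k}=a_{n,k}$. So $B\xi$ has the same distribution as $\xi$, and \eqref{natural} gives $\hat BG_\xi=G_\xi B$ on $W_0$.

Given $A$, take a linear isometric embedding $J:X\to C[0,1]$ and put $Ox=(L^{-n}JA^nx)_{n\geq0}$. As $\|A\|<L$, this is an isometry into $W_0$, and $BO=OA$. Then $T=\hat\iota G_\xi O$ is as required.

For (2), suppose that $T$ exists. We may assume that $M$ is complete and that $\|Tz\|\geq\|z\|$ for all $z$. The sequence $\mu_n=Te_n=\hat f^{\,n-1}\mu_1$ is weakly null. Take $Q$ from Theorem \ref{tight} for $\eps=1/8$. Choose a finitely supported $\nu$ with $\|\mu_1-\nu\|\leq\eps$, and then $\theta>0$ such that $\theta$ times the total variation of $\nu$ is at most $\eps$.

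Let $h_n$ be $1$-Lipschitz functions, vanishing at a fixed point of $Q$, with $\pair{h_n}{Tz}=z(n)$. By the Arzel\`a--Ascoli theorem there are $n\neq k$ such that $g=(h_n-h_k)/2$ satisfies $|g|\leq\theta$ on $Q$. Let $g'$ be the truncation of $g$ to $[-\theta,\theta]$. Both $g'$ and $g-g'$ are $1$-Lipschitz, and $g-g'$ vanishes on $Q$. The operator $\hat f$ increases neither the norm nor the total variation. Hence
$$\tfrac12=\pair{g}{\mu_n}\leq\eps+\pair{g'}{\mu_n}\leq2\eps+\pair{g'}{\hat f^{\,n-1}\nu}\leq3\eps,$$
a contradiction.
\end{proof}

\subsection{Final remarks and problems}\label{final}
We comment on the remaining items of Doucha's theorem on $\Ur$.

Relations of arity $n\geq2$ do not lift in the natural way. Let $F\subseteq\Ur^n$ be his universal homogeneous relation and let $u,u'\in\Ur$. By the one-point extension property \cite[Lemma 2.3]{Do}, there is a point $b$ far from $u$ and $u'$ such that $(u,b,\dots,b)$ and $(u',b,\dots,b)$ both lie in $F$. The same holds in each coordinate. So the vectors $(\delta_{u_i}-\delta_{v_i})_{i\leq n}$, with $\vec u,\vec v\in F$, span a dense subspace of $\Hol^n$.

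A closed subset of $\Ur\times\Omega$, for an infinite compact metric space $\Omega$, does not lift with any finite distortion. Take distinct points $k_n\in\Omega$ converging to a further point $k_\infty$. Let $X$ be the $c_0$-sum of countably many copies of $c_0$. Let $Y_{k_n}$ be the sum of the first $n$ copies, $Y_{k_\infty}=X$, and $Y_k=\{0\}$ for all other $k$. The set $\{(x,k):x\in Y_k\}$ is closed. A $K$-embedding of $(X,(Y_k)_k)$ into any $(\F(M),(\F(D_k))_k)$ would have $K\geq m+1$ for every $m$, by Theorem \ref{thm1}(2).

The universal Lipschitz map into a fixed space $Z$ is stated in \cite[Theorem 2.20]{Do} for every Polish $Z$. Some hypothesis is needed: $\Ur$ is connected, so a Lipschitz map from $\Ur$ to a two-point space is constant. The exact condition is a quick consequence of Kubi\'s's theorem.
\begin{prop}
Let $Z$ be a nonempty Polish metric space and $L>0$. The following are equivalent.
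\begin{itemize}
\item There is an $L$-Lipschitz map $F:\Ur\to Z$ such that every $L$-Lipschitz map from a Polish metric space to $Z$ equals $F\iota$ for some isometric embedding $\iota$.
\item $Z$ is finitely hyperconvex.
\end{itemize}
\end{prop}
\begin{proof}
After rescaling $Z$ we may assume $L=1$. If $F$ exists, write $\mathrm{id}_Z=F\iota$. Then $\iota F$ retracts $\Ur$ onto a copy of $Z$, and Theorem \ref{kubis} applies.

Conversely, if $Z$ is finitely hyperconvex, so is $C[0,1]\times Z$ with the maximum metric. Regard this product as a $1$-Lipschitz retract of $\Ur$, and let $F$ be the retraction followed by the projection to $Z$. Given a $1$-Lipschitz $g:M\to Z$, take an isometric embedding $J:M\to C[0,1]$ and put $\iota=(J,g)$.
\end{proof}
Similarly, a universal norm one operator $\Hol\to Z$, as in \cite[Theorem 2.27]{Do}, makes $Z$ isometric to a $1$-complemented subspace of $\Hol$. The Holmes space has the metric approximation property \cite{FW}, so there is no such operator when $Z$ fails that property. Theorem \ref{thm4} is a substitute that holds for every separable $Z$, with one operator serving all of them. We did not use these two statements of \cite{Do}.

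We end with two problems. For which Banach spaces $Z$ is there a universal norm one operator $\Hol\to Z$? And what is the best distortion in Theorem \ref{thm1} for $m\geq2$ when all the subspaces $Y_i$ are finite dimensional?

\begin{thebibliography}{99}
\bibitem{ANPP} R. J. Aliaga, C. No\^us, C. Petitjean, A. Proch\'azka, \emph{Compact reduction in Lipschitz-free spaces}, Studia Math. 260 (2021); arXiv:2004.14250.
\bibitem{BGP} J. B\k{a}k, J. Garbuli\'nska-W\k{e}grzyn, M. Pop{\l}awski, \emph{Topological size of the set of universal and ultrahomogeneous retractions on the Urysohn space}, arXiv:2604.05813.
\bibitem{CD} J. A. Ch\'avez-Dom\'inguez, \emph{An Ando-Choi-Effros lifting theorem respecting subspaces}, arXiv:1702.04774.
\bibitem{CK} M. C\'uth, O. F. K. Kalenda, \emph{Lipschitz-free spaces over separable Banach spaces and their complementability in the bidual}, arXiv:2610.21818.
\bibitem{Do} M. Doucha, \emph{Universal and homogeneous structures on the Urysohn and Gurarij spaces}, Israel J. Math. 218 (2017). Our references are to the version arXiv:1503.05204.
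\bibitem{FKP} V. Ferenczi, P. L. Kaufmann, E. Perneck\'a, \emph{Equivariant liftings in Lipschitz-free spaces}, arXiv:2501.06984.
\bibitem{FW} V. P. Fonf, P. Wojtaszczyk, \emph{Properties of the Holmes space}, Topology Appl. 155 (2008), 1627--1633.
\bibitem{GarKub} J. Garbuli\'nska-W\k{e}grzyn, W. Kubi\'s, \emph{A universal operator on the Gurari\u{\i} space}, J. Operator Theory 73 (2015), 143--158.
\bibitem{GoKa} G. Godefroy, N. J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. 159 (2003), 121--141.
\bibitem{Ka} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. 55 (2004), 171--217.
\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.
\bibitem{Kub} W. Kubi\'s, \emph{Injective objects and retracts of Fra\"iss\'e limits}, Forum Math. 27 (2015); arXiv:1107.4620.
\bibitem{Ro} G.-C. Rota, \emph{On models for linear operators}, Comm. Pure Appl. Math. 13 (1960), 469--472.
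\bibitem{Wea} N. Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.
\end{thebibliography}
\end{document}
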